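\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EO}{\mathcal{O}_{p,q}^{a,b}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Singular sets of positively curved Eschenburg orbifolds]{Extremal weights and the singular sets of positively curved Eschenburg orbifolds}
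\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wulle and Zarei on the singular sets of positively curved Eschenburg $6$-orbifolds, which settled a conjecture of Florit and Ziller. Positive curvature confines six weights of the torus action to a sector in the plane. Outside of one degenerate situation, each side of this sector yields a sphere with two singular vertices, and the theorem follows. As a supplement, we shorten their computations of the orbifold cohomology and determine when its odd part vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Compact manifolds of positive sectional curvature are hard to find, and most of the known ones are quotients of compact Lie groups. Among these are Eschenburg's $7$-dimensional biquotients of $\SU(3)$ \cite{Esch82}. Florit and Ziller \cite{FZ07} divided them by a further circle and obtained a large family of positively curved $6$-orbifolds. This article is about how small the singular set of such an orbifold can be.

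Let $p,q,a,b\in\Z^3$ satisfy $\sum p_i=\sum q_i$ and $\sum a_i=\sum b_i$, and write $z^p=\diag(z^{p_1},z^{p_2},z^{p_3})$. The torus $T=S^1\times S^1$ acts on $\SU(3)$ by
\[
 (z,w)\ast A=z^pw^a\,A\,\bar w^b\bar z^q .
\]
When all stabilizers are finite, the quotient $\EO=\SU(3)\sslash T$ is an \emph{Eschenburg $6$-orbifold}, and it is called \emph{effective} if the action is. An \emph{Eschenburg metric} on it is one induced by a Cheeger deformation of the bi-invariant metric along a block subgroup $\U(2)$. As in \cite{WZ24}, positive curvature always refers to such a metric.

By \cite[Theorem~A]{FZ07}, the singular set $\Sigma$ lies in a configuration of six \emph{vertices} $\ast_\sigma$, $\sigma\in S_3$, and nine orbifold spheres $\Sp^2_{ij}$, $1\le i,j\le3$. The sphere $\Sp^2_{ij}$ joins the two vertices with $\sigma(i)=j$. One of these permutations is even and the other odd, so the configuration is the complete bipartite graph $K_{3,3}$. A sphere is \emph{smooth} if the local group is the same at all of its points, the two vertices included.

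Florit and Ziller found examples in which $\Sigma$ is one point. Their results in cohomogeneity one, together with a large computer search, suggested that this never happens for circle quotients of positively curved Eschenburg manifolds. Yeroshkin \cite{Y14,Y15} studied the singular sets further and determined which $\EO$ are positively curved. Wulle and Zarei then proved the conjecture in the following stronger form.

\begin{maintheorem}[{\cite[Theorem~A]{WZ24}}]\label{thm:A}
Suppose that $\EO$ is effective and positively curved, and that $\Sigma\neq\emptyset$.
\begin{enumerate}
\item Some even vertex and some odd vertex belong to $\Sigma$.
\item If exactly two vertices belong to $\Sigma$, then the sphere joining them lies in $\Sigma$ and is smooth.
\end{enumerate}
\end{maintheorem}

Our purpose is to give a simple proof of Theorem~\ref{thm:A}. The only earlier proof we know of is the one in \cite[Section~4]{WZ24}. It treats the two parts separately. In each, the parameters are put in a normal form, the Diophantine equations expressing that certain vertices are regular are solved, and the resulting families are tested for positive curvature case by case. The proof below gives both parts at once, with no normal form and no equations to solve. It does not produce the lists of examples without positive curvature that \cite{WZ24} obtains along the way.

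The other two theorems of \cite{WZ24} concern the orbifold cohomology $H^*_\OO(\EO)=H^*_T(\SU(3);\Z)$. They also have short proofs, which we include as a supplement.

\begin{maintheorem}[{\cite[Theorem~B]{WZ24}}]\label{thm:B}
Suppose that $\EO$ is effective and positively curved, and that $\Sigma\subseteq\Sp^2_{ij}$. Then $\Sp^2_{ij}$ is smooth with cyclic local group $\Z_k$, and for $g=k$ or $g=\gcd(2,k)$ we have
\[
H^n_\OO(\EO)\cong\begin{cases}
0& n\text{ odd},\\
\Z& n=0,\\
\Z^2& n=2,4,\\
\Z\oplus\Z_g& n=6,\\
\Z_g\oplus\Z_{k^2/g}& n\ge8\text{ even}.
\end{cases}
\]
\end{maintheorem}

\begin{maintheorem}[{cf.\ \cite[Theorem~C]{WZ24}}]\label{thm:C}
Let $\EO$ be effective, and put $f_r=e_r(sp+ta)-e_r(sq+tb)$, where $e_r$ is the $r$-th elementary symmetric polynomial and $s,t$ have degree $2$. Then
\[
 H^{\mathrm{even}}_\OO(\EO)\cong\Z[s,t]/\langle f_2,f_3\rangle
\]
as graded rings. The odd part vanishes if and only if all local groups are cyclic.
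\end{maintheorem}

In the version of \cite{WZ24} cited here, this formula is stated for the whole ring with no condition on the local groups. Example~\ref{ex:odd} shows that the condition is needed.

The idea behind Theorem~\ref{thm:A} is as follows. The torus acts on each of the nine matrix entries with a weight in $\Z^2$, and the orders of the vertex groups are determinants of pairs of weights. Positive curvature places the six weights of two columns, or of two rows, in an open half-plane. We look at an outermost one, $v$. Then $\pm\det(v,\cdot)$ is a non-negative integer on all six, so no cancellation can occur, and the two vertex orders that involve $v$ are at least $2$. The only exception arises when two rows or two columns have the same weights, and then the vertices are paired off by smooth spheres. The planar picture of the curvature condition and the use of a separating line come from \cite{WZ24}. The new step is the choice of an extremal weight.

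Section~\ref{sec:orb} describes the local groups and Section~\ref{sec:curv} recalls Yeroshkin's curvature criterion. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}. Section~\ref{sec:cohom}, on which Theorem~\ref{thm:A} does not depend, contains the proofs of Theorems~\ref{thm:C} and~\ref{thm:B}.

\section{Eschenburg $6$-orbifolds and their singular sets}\label{sec:orb}

Throughout, $\EO$ is effective, so its local groups are the stabilizers of the action.

\subsection{Weights}\label{ss:weights}
Identify $(m,n)\in\Z^2$ with the character $z^mw^n$ of $T$, and set
\[
 P_i=(p_i,a_i),\qquad Q_j=(q_j,b_j),\qquad W_{ij}=P_i-Q_j .
\]
The action multiplies the entry $A_{ij}$ by the character $W_{ij}$. Hence
\begin{equation}\label{eq:stab}
 T_A=\bigcap_{A_{ij}\ne0}\ker W_{ij}.
\end{equation}
The vertex $\ast_\sigma$ is the image of the matrices whose non-zero entries are the $A_{i\sigma(i)}$. The sphere $\Sp^2_{ij}$ is the image of the matrices with $|A_{ij}|=1$.

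We are free to renumber the $P_i$, to renumber the $Q_j$, and to exchange the two triples. These changes are realized by multiplication with signed permutation matrices and by $A\mapsto A^{-1}$. They permute the vertices and the spheres, and they either preserve all parities or reverse all parities.

\subsection{Local groups}
The first lemma is due to Florit and Ziller \cite[Section~3]{FZ07}. Let $\Gamma_\sigma$ be the local group at $\ast_\sigma$.

\begin{lemma}\label{lem:order}
For $i\neq k$, the group $\Gamma_\sigma$ is dual to $\Z^2/\langle W_{i\sigma(i)},W_{k\sigma(k)}\rangle$, and
\begin{equation}\label{eq:order}
 |\Gamma_\sigma|=\bigl|\det(W_{i\sigma(i)},W_{k\sigma(k)})\bigr|\neq0 .
\end{equation}
Every local group is contained in some $\Gamma_\sigma$. In particular, a non-empty $\Sigma$ contains a vertex.
\end{lemma}

\begin{proof}
The three weights $W_{i\sigma(i)}$ have sum zero, so by \eqref{eq:stab} the finite group $\Gamma_\sigma$ is the common kernel of any two of them. This gives the first assertion. For $A\in\SU(3)$, some term $\prod_iA_{i\sigma(i)}$ of $\det A$ is non-zero, and then $T_A\subseteq\Gamma_\sigma$.
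\end{proof}

Call $\EO$ \emph{degenerate} if two of the $P_i$ or two of the $Q_j$ are equal. The next fact is also known; see \cite[Lemma~5.3.11]{Y14} and \cite[Section~2.3]{WZ24}.

\begin{lemma}\label{lem:deg}
If $\EO$ is degenerate, there are three smooth spheres such that each vertex lies on exactly one of them. If $Q_1=Q_2$, these can be taken to be $\Sp^2_{13},\Sp^2_{23},\Sp^2_{33}$.
\end{lemma}

\begin{proof}
We may assume $Q_1=Q_2$. Suppose $|A_{i3}|=1$. Then $A_{i3}$ is the only non-zero entry in its row and in its column. Every other row $k$ has a non-zero entry in the first two columns, and $W_{k1}=W_{k2}$. So the weights occurring in \eqref{eq:stab} are $W_{i3}$ and the $W_{k1}$ with $k\ne i$, independently of $A$. Thus $\Sp^2_{i3}$ is smooth. The vertex $\ast_\sigma$ lies on it exactly when $i=\sigma^{-1}(3)$.
\end{proof}

\section{The positive curvature condition}\label{sec:curv}

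The one result from Riemannian geometry that we use is Yeroshkin's criterion. We state it in the planar language of \cite[Section~3.1]{WZ24}. Let $\Delta_P\subset\R^2$ be the convex hull of $P_1,P_2,P_3$.

\begin{theorem}[{Yeroshkin \cite[Proposition~5.3.13]{Y14}; see also \cite{Y15}}]\label{thm:Y}
Give $\SU(3)$ the left-invariant metric obtained by a Cheeger deformation along the upper left block $\U(2)$. The induced metric on $\EO$ has positive sectional curvature if and only if $\Delta_P$ meets neither the segment $[Q_1,Q_2]$ nor the point $Q_3$.
\end{theorem}

Choosing another block amounts to renumbering the $Q_j$. Deforming on the other side amounts to exchanging the two triples.

\begin{corollary}\label{cor:half}
Let $\EO$ be positively curved. After the changes allowed in Section~\ref{ss:weights}, there is a linear function $\lambda\colon\R^2\to\R$ with
\[
 \lambda(W_{ij})>0\qquad\text{for } i=1,2,3\text{ and } j=1,2 .
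\]
\end{corollary}

\begin{proof}
We may assume that the compact convex sets $\Delta_P$ and $[Q_1,Q_2]$ are disjoint. A line then separates them strictly, so for a suitable $\lambda$ we have $\lambda(P_i)>\lambda(Q_j)$ for these $i,j$.
\end{proof}

This is the analogue of a remark in \cite[Section~1]{FZ07}: a $7$-dimensional Eschenburg space is positively curved precisely when two rows or two columns of the matrix $(p_i-q_j)$ have all their entries of one sign.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

\begin{proposition}\label{prop:key}
If $\EO$ is positively curved and not degenerate, then there are two different spheres each of which has both of its vertices in $\Sigma$. In particular, $\Sigma$ contains at least three vertices, and both parities occur among them.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:half}, we may assume that the six weights $W_{ij}$ with $j\le2$ lie in an open half-plane bounded by a line through $0$. By \eqref{eq:order} they are not all parallel. They therefore generate a closed sector $C$ of angle less than $\pi$, with two different boundary rays.

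Fix a boundary ray, and let $v=W_{ij}$ be a longest one among those of the six weights that lie on it. We claim that both vertices of $\Sp^2_{ij}$ are singular. After renumbering the $P_i$ and possibly swapping $Q_1$ and $Q_2$, we have $v=W_{11}$. Let $\varphi=\pm\det(v,\cdot)$, with the sign chosen so that $\varphi$ is positive on $C$ away from the ray. By \eqref{eq:order}, the groups at the two vertices of $\Sp^2_{11}$ have orders
\[
 \varphi(W_{k2}),\qquad k=2,3 .
\]

If $v\in m\Z^2$ for some integer $m\ge2$, both orders are multiples of $m$, and the claim holds. Otherwise $v$ is the shortest non-zero lattice vector on the ray. It was chosen longest, so any of the six weights lying on the ray equals $v$. Since $P_k\neq P_1$ and $Q_2\neq Q_1$, the weights $W_{k1}$ and $W_{12}$ differ from $v$. Hence they are off the ray, and $\varphi$ takes positive integer values on them. From $W_{k2}=W_{k1}+W_{12}-v$ we get
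\[
 \varphi(W_{k2})=\varphi(W_{k1})+\varphi(W_{12})\ \ge\ 2 ,
\]
which proves the claim.

The two boundary rays give different weights, and so different spheres. Two different edges of $K_{3,3}$ have at least three endpoints in total, and each edge has an even and an odd endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\EO$ is not degenerate, Proposition~\ref{prop:key} gives (1) and shows that the hypothesis of (2) never holds.

Let $\EO$ be degenerate. By Lemma~\ref{lem:order} some vertex is singular, and by Lemma~\ref{lem:deg} it lies on a smooth sphere. The local group along this sphere is constant and non-trivial, so the whole sphere lies in $\Sigma$. Its two vertices have opposite parity, which gives (1). If there are only two singular vertices, they are these two, which gives (2).
\end{proof}

\begin{example}
Take $p=(1,3,1)$, $q=(0,0,5)$, $a=(0,2,2)$ and $b=(0,1,3)$. The first coordinates show that the condition of Theorem~\ref{thm:Y} holds. The six weights and the orders $|\det(W_{i1},W_{k2})|$, $i\ne k$, are
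\[
\begin{array}{c|ccc}
 & W_{12}=(1,-1)& W_{22}=(3,1)& W_{32}=(1,1)\\ \hline
W_{11}=(1,0)& & 1&1\\
W_{21}=(3,2)& 5& &1\\
W_{31}=(1,2)& 3&5&
\end{array}
\]
The extremal weights are $W_{31}$ and $W_{12}$. The spheres $\Sp^2_{31}$ and $\Sp^2_{12}$ share a vertex and account for all the singular vertices. So the number three in Proposition~\ref{prop:key} cannot be improved. Positively curved examples with three singular points go back to \cite{Y14}.
\end{example}

\section{Cohomology of Eschenburg $6$-orbifolds}\label{sec:cohom}

Let $R=H^*(BT)=\Z[s,t]$, and regard a weight $(m,n)$ as the class $ms+nt$. Then $f_r=e_r(P)-e_r(Q)$ and $f_1=0$.

\subsection{Proof of Theorem~\ref{thm:C}}
Where \cite{WZ24} uses Eschenburg's spectral sequence \cite{Esch92}, we apply the Gysin sequence to the standard bundle $S^3\to\SU(3)\to S^5$.

Let $V_j=\C^3$ be the representation with weights $W_{1j},W_{2j},W_{3j}$. The $j$-th column is an equivariant map from $\SU(3)$ to the unit sphere $S(V_j)$. The Euler class of $V_3$ is
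\[
 h=W_{13}W_{23}W_{33}=f_3-Q_3f_2 .
\]
It is non-zero by \eqref{eq:order}, so $H^*_T(S(V_3))=R/\langle h\rangle$.

A matrix in $\SU(3)$ is determined by its last two columns. Thus $\SU(3)$ is the unit sphere bundle of the equivariant rank two bundle
\[
 E=\{(x,y)\in S(V_3)\times V_2: y\perp x\}\longrightarrow S(V_3).
\]
The orthogonal complement of $E$ is spanned by $x$ and has weight $Q_3-Q_2$. Hence $c(E)(1+Q_3-Q_2)=\prod_i(1+W_{i2})$, which gives $c_1(E)=Q_1-Q_2$ and
\[
 c_2(E)=e_2(W_{12},W_{22},W_{32})-(Q_1-Q_2)(Q_3-Q_2)=f_2 .
\]
By the Gysin sequence, the even part of $H^*_T(\SU(3))$ is $R/\langle h,f_2\rangle=R/\langle f_2,f_3\rangle$. The odd part is the kernel of multiplication by $f_2$ on $R/\langle h\rangle$, shifted up by three degrees.

Since $R$ is factorial, this kernel is non-zero if and only if some prime element $\pi\in R$ divides both $f_2$ and $h$, that is, both $f_2$ and $f_3$. This says that $\prod_i(X-P_i)=\prod_j(X-Q_j)$ over the domain $R/\langle\pi\rangle$. Equivalently, for some $\sigma$, the element $\pi$ divides all three weights $W_{i\sigma(i)}$. These weights are not parallel, so up to sign $\pi$ is a prime number. By Lemma~\ref{lem:order}, such a prime number exists if and only if $\Gamma_\sigma$ is not cyclic. As every local group is contained in some $\Gamma_\sigma$, the theorem follows. \qed

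\begin{example}\label{ex:odd}
Let $p=(1,0,-1)$, $a=(0,1,-1)$, $q=3p$ and $b=3a$. The weights generate $\Z^2$, so the action is effective. It is almost free, because no non-zero vector $xp+ya$ is a permutation of three times itself. The weights $W_{ii}=-2P_i$ give $\Gamma_{\mathrm{Id}}\cong\Z_2^2$. Both $f_2$ and $h$ are divisible by $2$, so $h/2$ is a non-zero element of $R/\langle h\rangle$ annihilated by $f_2$. Therefore $H^9_\OO(\EO)\neq0$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:B}}
At most two vertices are singular, so $\EO$ is degenerate by Proposition~\ref{prop:key}. A common translation of the $P_i$ and $Q_j$ does not change the action, so we may assume $Q_1=Q_2=0$. By Lemmas~\ref{lem:order} and~\ref{lem:deg}, the three spheres $\Sp^2_{i3}$ are smooth, and their local groups have orders $|\det(P_2,P_3)|$, $|\det(P_1,P_3)|$ and $|\det(P_1,P_2)|$. At least two of these orders equal $1$, say the last two. In a suitable basis of the weight lattice,
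\[
 P_1=s,\qquad P_2=t,\qquad P_3=ms+\varepsilon t,\qquad m\ne0,\quad\varepsilon=\pm1 .
\]
The local group along $\Sp^2_{13}$ is then $\Z_k$ with $k=|m|$. If $k>1$, this is the sphere in the statement. If $k=1$, all local groups are trivial and every sphere is smooth. In both cases all local groups are cyclic, so $H^*_\OO(\EO)=R/\langle f_2,f_3\rangle$ by Theorem~\ref{thm:C}.

With $L=ms+(1+\varepsilon)t$, direct expansion gives
\begin{gather*}
 f_2=\varepsilon t^2+(1+\varepsilon+m)st+ms^2,\qquad f_3=sf_2-s^2L,\\
 tL+(1+\varepsilon)sL=(1+\varepsilon)f_2-\varepsilon m\,st .
\end{gather*}
By the first identity, $R/\langle f_2\rangle$ is a free $\Z[s]$-module with basis $1,t$. By the other two, the ideal generated by $f_3$ in this ring is spanned over $\Z[s]$ by $s^2L$ and $ms^3t$. So for $n\geq1$ the group $H^{2n}_\OO(\EO)$ has generators $s^n$ and $s^{n-1}t$, with no relations for $n\le2$, and with relation matrix
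\[
 \begin{pmatrix}m&1+\varepsilon\end{pmatrix}\quad\text{for }n=3,
 \qquad
 \begin{pmatrix}m&1+\varepsilon\\0&m\end{pmatrix}\quad\text{for }n\ge4 .
\]
The entries of each matrix have greatest common divisor $g=\gcd(k,1+\varepsilon)$, which is $k$ or $\gcd(2,k)$. The second matrix has determinant $k^2$. The groups are therefore $\Z\oplus\Z_g$ and $\Z_g\oplus\Z_{k^2/g}$. \qed

\end{document}
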